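\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newtheorem{result}{Result}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\mathbf{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dle}{\mathrel{\dot\leq}}
\begin{document}

\title{Algebraic lattice codes achieving the full diversity-multiplexing trade-off in MIMO MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
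We study lattice codes for the Rayleigh fading MIMO multiple access channel (MAC) with $U$ users, $n_t$ antennas per user and $n_r$ receive antennas. The determinants of such codes necessarily decay, and lower bounds for the decay have given the optimal diversity-multiplexing trade-off (DMT) only at low multiplexing gains.

We construct explicit lattices from division algebras, independent of the SNR and of the rate, that achieve the whole optimal symmetric DMT. This is proved for every number of users if $n_r\geq 10n_t$, and for all sufficiently large $U$ if $n_r>n_t$. The block length is less than $Un_t$. The non-vanishing determinant property is replaced by a weighted inequality for all the singular values of the joint code matrix, which allows us to count the nearly singular code matrices.

We also prove that the two-user Badr--Belfiore code is DMT optimal for all $n_r$ and all pairs of multiplexing gains.
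\end{abstract}

\section{Introduction}

Consider $U$ synchronized users, each with $n_t$ antennas, who transmit over $k$ channel uses to a receiver with $n_r$ antennas. Each user is given one lattice of complex $n_t\times k$ matrices, and cuts larger and larger finite codes out of it as the SNR grows. For a single user it is known which lattices to take: a full lattice with the non-vanishing determinant (NVD) property achieves the optimal DMT \cite{EKPKL}, \cite{TV}. For several users the optimal DMT was found by Tse, Viswanath and Zheng \cite{TVZ} with random codes, and reached with random lattices in \cite{NG}. We ask whether explicit algebraic lattices can do the same, and what should take the place of NVD.

The criterion of \cite{CGB} asks for NVD from every group of users, and the pigeon hole bound of \cite{LLVH} shows that lattices cannot satisfy it. Ernvall, Lahtonen, Lu and Vehkalahti \cite{ELLV} bounded the resulting decay of determinants for every error event, and built codes that are DMT optimal at low multiplexing gains. Their DMT bound vanishes for $r\geq n_r/U^2$, while the channel supports gains up to $\min\{n_t,n_r/U\}$. For the two-user code of Badr and Belfiore \cite{bb} with $n_r=2$, the decay method gives optimality for $r\leq 1/5$ \cite{LVLHV}. That paper names as a goal an explicit criterion for optimality together with codes that meet it.

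Full optimality has been asserted several times. The arguments of \cite{BB} and \cite{CGB} need the joint NVD property that the pigeon hole bound excludes. Other assertions concern schemes in which all users share a lattice. These include uncoded QAM \cite[Theorem 2]{LES} and, as far as we know, the conditional NVD codes of \cite{LHVL}. We show in Section \ref{shared} that such schemes are strictly suboptimal when there are enough users, and for $n_t=1$ as soon as $U>n_r$. We know of no earlier valid proof that an explicit lattice code achieves the whole DMT when $Un_t>n_r$.

Our codes are multi-block codes from division algebras \cite{Lu}, twisted differently for each user as in \cite{BB}. We depart from earlier work in two ways. First, the block length is less than $Un_t$, so the rows of the joint matrix are never independent. Second, we do not try to keep every joint matrix far from singular. We show that only those patterns of singular values occur that a random lattice would be expected to contain, and then count how often they occur.

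The algebraic step is a number field analogue of the folded Wronskian and Moore matrix arguments for subspace designs, due to Guruswami and Kopparty \cite{GK} and to Guruswami, Xing and Yuan \cite{GXY}, and sharpened in \cite{BCDZ}. The counting step uses an integral formula of Furstenberg and Tzkoni \cite{FT} and a count of subspaces by height in the manner of Schmidt \cite{Sch}.

\subsection{Multi-user lattice codes and the optimal trade-off}

Write $\rho$ for the SNR and $M(X_1,\dots,X_u)$ for the matrices $X_i$ stacked on top of each other. The receiver knows the channel, uses joint ML decoding and observes
$$
Y=\kappa\sum_{i=1}^U H_iX_i+W=\kappa HX+W,\qquad X=M(X_1,\dots,X_U).
$$
The entries of $H_i\in M_{n_r\times n_t}(\C)$ and of $W$ are i.i.d.\ standard complex Gaussians. User $i$ has a lattice $\La_i\subset M_{n_t\times k}(\C)$ of full rank $2n_tk$ with a fixed basis. The finite code $\La_i(N)$ consists of the lattice points whose coordinates lie in $[-N,N]$. At multiplexing gain $r$, where $0\leq r<\min\{n_t,n_r/U\}$, we have
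$$
N^2\doteq\rho^{r/n_t},\qquad \kappa^2\doteq\rho^{q},\qquad q=1-r/n_t .
$$
Dotted relations hold up to factors $\rho^{o(1)}$. We put $m=Un_t$ and $R=Ur$. Norms are Frobenius norms, and constants implied by $\ll$ depend only on the lattices and on $n_r$.

For integers $a,b$, let $\delta_{a,b}(x)$ be the piecewise linear function that agrees with $(a-x)(b-x)$ at all integers. It is convex, and $\delta_{a,b}(x)\geq(a-x)(b-x)$. Let $d^*_{a,b}$ equal $\delta_{a,b}$ on $[0,\min\{a,b\}]$ and $0$ beyond. By \cite{ZT}, a $b\times a$ Gaussian matrix $H$ satisfies
\begin{equation}\label{outage}
\Pr\{\det(I+\rho H^\dagger H)\leq\rho^x\}\dle\rho^{-d^*_{a,b}(x)}\qquad(x\geq0).
\end{equation}
By \cite{TVZ}, the optimal symmetric DMT of the MAC is
$$
d^*(r)=\min_{1\leq u\leq U}d^*_{un_t,n_r}(ur).
$$
The minimum is attained at $u=1$ for $r\leq n_r/(U+1)$, and at $u=U$ for larger $r$. A code is \emph{optimal at $r$} if its error probability is $\dle\rho^{-d^*(r)}$.

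\subsection{Main results}

In Section \ref{construction} we define, for all $U$, $n_t$ and $B\geq 1$, an explicit code $\mathcal C_{U,n_t,B}$ of length $k=Bn_t$.

\begin{result}[Theorems \ref{antennas} and \ref{users}]
The code $\mathcal C_{U,n_t,B}$ is optimal at every $r$ in each of the following cases:
\begin{enumerate}[(i)]
\item $n_r>n_t$, $U\geq U_0(n_t,n_r)$ and $B=U-1$;
\item $5n_t\leq n_r\leq(U+1)n_t$, $U\geq10$ and $B=U-3$;
\item $n_r\geq(U+1)n_t-1$ and $B=1$.
\end{enumerate}
In particular, if $n_r\geq10n_t$, every number of users is covered. If $n_r\leq n_t$ and $U\geq U_0(n_t,n_r)$, the code with $B=U-1$ is optimal for $r\leq n_r/(U+2)$.
\end{result}

Case (iii) is the easy one. It is the range in which, by Yona and Feder \cite{YF}, even unconstrained lattices can reach the optimal DMT.

\begin{result}[Theorem \ref{twouser}]
The Badr--Belfiore code achieves the optimal DMT for every $n_r$ and every pair of multiplexing gains.
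\end{result}

These results do not settle every case. Result 1 concerns equal rates. It leaves open the interval $n_r/(U+2)<r<n_r/U$ when $n_r\leq n_t$, and small numbers of users when $n_r<10n_t$.

\section{An upper bound for codes sharing a lattice}\label{shared}

We first show that the users must be given essentially different lattices.

\begin{proposition}\label{sharedprop}
Suppose that all the $\La_i$ contain $\Z[\sqrt{-1}]X_0$ for one matrix $X_0\neq0$. Let $p=n_tn_r<U$ and $0<r<pn_t/U$. Then the diversity gain is at most $p-Ur/n_t$.
\end{proposition}

\begin{proof}
View each $H_i$ as a vector in $\C^p$, and suppose that all $\|H_i\|\leq1$. The pigeon hole principle gives Gaussian integers $a_i$, not all zero, with $a_iX_0\in\La_i(N/2)$ and
$$
\Big\|\sum_i a_iH_i\Big\|\leq\eta,\qquad \eta\asymp N^{1-U/p}.
$$
For some index, say $U$, the channels for which $|a_U|$ can be taken maximal have measure $\gg1$.

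Fix $H_1,\dots,H_{U-1}$. Each tuple $(a_i)$ then confines $H_U$ to a ball of radius $\eta/|a_U|\leq\eta$. By the Vitali covering lemma, a disjoint subfamily of these balls has at least a fixed fraction of the measure of their union. Shrink each of them by the factor $\kappa\eta\geq1$ and integrate over the other $H_i$. We get a bounded set of channels of measure
$$
\gg(\kappa\eta)^{-2p}\doteq\rho^{-(p-Ur/n_t)},
$$
on which $\kappa\|\sum a_iH_iX_0\|\ll1$ for some nonzero tuple $(a_i)$.

For such a channel, every joint codeword in $\prod\La_i(N/2)$ has a neighbor at bounded received distance. These codewords form a fixed fraction of the code, so the conditional error probability is $\gg1$.
\end{proof}

If $n_t=1$ and $U>n_r$, the bound $n_r-Ur$ is less than $d^*(r)$ for all $0<r<n_r/U$. For general $n_t$ the bound is less than $d^*(r)$ at small $r>0$ as soon as $U>n_t(n_t+n_r-1)$.

\section{Constructions}\label{construction}

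\subsection{Twisted multi-block codes}

Let $K=\Q(\sqrt{-1})$, and let $F\subset\C$ be a cyclic extension of $K$ of degree $B$, with Galois group generated by $\sigma$. Let $D_0$ be a central division algebra of degree $n_t$ over $K$ such that $D=D_0\otimes_KF$ is still a division algebra.

Such data are easily written down. Choose distinct odd primes $p_1\equiv1\pmod{n_t}$ and $p_2\equiv1\pmod B$. Let $E$ be the compositum of $K$ with the subfield of $\Q(\zeta_{p_1})$ of degree $n_t$. Let $F$ be the compositum of $K$ with the subfield of $\Q(\zeta_{p_2})$ of degree $B$. Choose a prime congruent to $1$ modulo $4p_2$ that is a primitive root modulo $p_1$, and a Gaussian prime $\pi$ above it. Then $\pi$ is inert in $E$, so the cyclic algebra $D_0=(E/K,\pi)$ remains a division algebra over the completion $K_\pi$. As $\pi$ splits completely in $F$, the field $F$ embeds in $K_\pi$. Hence $D$ is a division algebra.

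Fix a $K$-algebra embedding $\psi:D_0\to M_{n_t}(\C)$ and extend it $F$-linearly to $D$. Let $\sigma$ act on $D$ through $F$. Fix an $\OO_K$-order $\Lambda_0\subset D_0$ and put $\Lambda=\Lambda_0\otimes_{\OO_K}\OO_F$. Finally, choose $\gamma_1,\dots,\gamma_U\in K^*$ whose $B$th powers are distinct.

\begin{definition}
In the code $\mathcal C_{U,n_t,B}$, the lattice $\La_i$ consists of the matrices
$$
X_i(x)=\big(\psi(x),\ \gamma_i\psi(\sigma x),\ \dots,\ \gamma_i^{B-1}\psi(\sigma^{B-1}x)\big),\qquad x\in\Lambda .
$$
\end{definition}

For a basis $\omega_l$ of $\OO_F$ over $\OO_K$, the matrix $(\gamma_i^j\sigma^j\omega_l)$ is invertible. Hence $\La_i$ has full rank. Since $\psi(a)X_i(x)=X_i(ax)$ for $a\in\Lambda_0$, the rational span of $\La_i$ is a left $D_0$-space of dimension $B$. A stack of $D_0$-independent elements of $\La_i$ has $\C$-independent rows, because $D_0\otimes_\Q\mathbb R=M_{n_t}(\C)$.

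\subsection{Examples}

\begin{exam}
One may always take $\gamma_i=\big((2+\sqrt{-1})/(2-\sqrt{-1})\big)^i$. All users then have the same constellation up to a phase in each block. For $n_t=1$, user $i$ sends $(x,\gamma_i\sigma x,\dots,\gamma_i^{B-1}\sigma^{B-1}x)$ with $x\in\OO_F$.
\end{exam}

\begin{exam}\label{bbexample}
Let $n_t=1$, $U=B=2$, $F=K(\sqrt5)$, $\gamma_1=1$ and $\gamma_2=-\sqrt{-1}$. Multiplying the second user's signal by $\sqrt{-1}$ gives the Badr--Belfiore code in the form studied in \cite{LVLHV}.
\end{exam}

\section{On the singular values of the code matrices}

\subsection{A substitute for the non-vanishing determinant}

For a matrix $Z$ with $k$ columns, let $s_1(Z)\geq\dots\geq s_k(Z)$ be its singular values, padded with zeros. Multiply them in groups of $n_t$:
$$
\xi_b(Z)=\prod_{(b-1)n_t<j\leq bn_t}s_j(Z),\qquad b=1,\dots,B.
$$
Call a stack of $\ell\geq1$ lattice points \emph{independent} if each point is assigned to a user and the points of each user $i$ are $D_0$-independent elements of $\La_i$. A stack of one nonzero codeword from each of $\ell$ users is an example. A matrix $g\in GL_{\ell n_t}(\C)$ is \emph{admissible} if it does not mix rows of different users.

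\begin{thm}\label{nvd}
For every independent stack $Z$ of $\ell$ lattice points and every admissible $g$,
\begin{equation}\label{weighted}
\prod_{b=1}^{\min\{\ell,B\}}\xi_b(gZ)^{\ell+B+1-2b}\gg|\det g|^B .
\end{equation}
\end{thm}

\begin{proof}
Let $v\in\Lambda^\ell$ be the column of the elements defining $Z$, and let $\Gamma$ be the diagonal matrix of the corresponding $\gamma_i$. Define $\phi(y)=\Gamma\sigma(y)$ on the right $D$-space $D^\ell$. The block columns of $Z$ are $\psi(\phi^jv)$ for $0\leq j<B$, and $\phi^B=\Gamma^B$.

We claim that $\mathcal M=(v,\phi v,\dots,\phi^{\ell-1}v)\in M_\ell(D)$ is invertible. Otherwise, as $\phi$ is semilinear, its columns span a proper $\phi$-stable subspace $S$. The $\gamma_i^B$ are distinct and central, so $S$ is the direct sum of its projections $S_i$ to the coordinates of the individual users. Each $S_i$ is $\sigma$-stable, and some $S_i$ is proper. Its left annihilator is a nonzero $\sigma$-stable $F$-space, so by Galois descent it contains a nonzero vector with entries in $D_0$. This vector is a $D_0$-relation among the points of user $i$, a contradiction.

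Hence the reduced norm $\Delta=\det\psi(\mathcal M)$ is a nonzero element of $F$. Its denominator is bounded, because $\ell\leq UB$. Therefore
\begin{equation}\label{norm}
\prod_{w=0}^{B-1}|\sigma^w\Delta|\gg1 .
\end{equation}

Now $\sigma^w\Delta=\det\psi(\sigma^w\mathcal M)$, and the columns of $\sigma^w\mathcal M$ are $\Gamma^{-w}\phi^jv$ for $w\leq j<w+\ell$. Split this window of indices into runs lying in the intervals $[aB,(a+1)B)$. A run of length $b$ consists of $b$ block columns of $Z$, multiplied on the left by a bounded power of $\Gamma$. Since $g$ commutes with $\Gamma$, the generalized Hadamard inequality gives
$$
|\det g|\,|\sigma^w\Delta|\ll\prod_{\text{runs}}\xi_1(gZ)\cdots\xi_b(gZ),
$$
where $b$ is the length of the run.

As $w$ goes from $0$ to $B-1$, the runs correspond to all the overlaps of an interval of length $\ell$ sliding past an interval of length $B$. Put $p=\min\{\ell,B\}$. Each length $b<p$ occurs twice, and the length $p$ occurs $|\ell-B|+1$ times. So $\xi_b$ occurs $|\ell-B|+1+2(p-b)=\ell+B+1-2b$ times in all. Multiply over $w$ and use \eqref{norm}.
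\end{proof}

For $\ell=1$ this is the NVD property of each user. For $u\leq B$ users with nonzero $X_i\in\La_i(N_i)$, scaling user $i$ by $1/N_i$ gives the decay bound
$$
\det(XX^\dagger)^{1/2}\gg(N_1\cdots N_u)^{-n_t(u-1)/(B-u+1)} .
$$
For $u=B=U$ this is the exponent of \cite{ELLV}. We shall need the whole of \eqref{weighted}, in the following form. For $a_1\geq\dots\geq a_k>0$ put
$$
\A=\prod_{i<j}(a_i/a_j)^2,\qquad \V=\prod_ja_j^{2n_t}.
$$

\begin{corollary}\label{gv}
If $s_j(gZ)\ll a_j$ for all $j$ in Theorem \ref{nvd}, then $|\det g|^{2k}\ll\A\V^\ell$.
\end{corollary}

\begin{proof}
Let $\alpha_b$ be the product of the $b$th group of $n_t$ numbers $a_j$. We may replace $\xi_b$ by $\alpha_b$ in \eqref{weighted}. If $\ell<B$, we may also extend the product to all $b\leq B$. Indeed, the new exponents are decreasing and sum to zero, and the $\alpha_b$ are decreasing. Now raise to the power $2n_t$, and use $\prod_b\alpha_b^{2n_t}=\V$ and
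$$
\prod_b\alpha_b^{2n_t(B+1-2b)}=\prod_{b<b'}(\alpha_b/\alpha_{b'})^{2n_t}\leq\A .
$$
\end{proof}

For $\ell\geq B$, the quantity $\A\V^\ell$ is, up to constants, the volume of the set of $\ell n_t\times k$ matrices with singular values comparable to the $a_j$. So the corollary is a Gilbert--Varshamov property: a pattern of singular values occurs only if its volume is $\gg1$.

\subsection{Counting nearly singular matrices}

The next theorem bounds the number of code matrices with a given pattern by this volume, up to an explicit loss. Its proof is in the Appendix.

\begin{thm}\label{count}
Let $T\geq2$ and $T\geq a_1\geq\dots\geq a_k>0$, and suppose that $\V\geq1$. For any $u$ users, the number of stacks $X$ of one lattice point from each, possibly zero, with $s_j(X)\leq a_j$ for all $j$ is
$$
\ll(\log T)^B\,\A\V^u\,\max\Big\{1,\ \max_{B<w\leq u}\A^{1/B-1/w}\V^{-w/B}\Big\}.
$$
If $B=1$, the last factor can be omitted.
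\end{thm}

\section{The DMT of the constructions}

\subsection{Some preliminaries}

The events $\|W\|>\log\rho$ and $\|H\|>\log\rho$ have probability smaller than any power of $\rho$. Outside them, a decoding error implies that
\begin{equation}\label{error}
\kappa\|HX\|\leq2\log\rho
\end{equation}
for some nonzero difference matrix $X$ with blocks $X_i\in\La_i(2N)$.

The \emph{profile} of $X$ is the vector $\tau$ with $\tau_j=\max\{0,\log_\rho(\kappa^2s_j(X)^2)\}$. Put
$$
J=\sum_j\tau_j,\qquad A=\sum_{i<j}(\tau_i-\tau_j),\qquad V=n_t(J-kq).
$$
For $a_j^2=\rho^{\tau_j-q}$ we have $\A=\rho^A$ and $\V=\rho^V$. If $\tau\in[0,1]^k$ has a given sum $J$, then $A$ is largest when the first coordinates are filled first. Hence
\begin{equation}\label{Abound}
A\leq-\delta_{0,k}(J)\leq J(k-J).
\end{equation}
Corollary \ref{gv} with $g=I$ gives $A+\ell V\geq-o(1)$ for every independent stack of $\ell$ points of size $O(N)$. With \eqref{Abound}, this becomes
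\begin{equation}\label{allowed}
(\ell n_t-J)(k-J)\leq\ell kr+o(1).
\end{equation}

Divide the difference matrices into classes by the set $\I$ of users with $X_i\neq0$ and by the profile, rounded to multiples of $1/\log\rho$. There are $\rho^{o(1)}$ classes. For each $\rho$, take the class most likely to contain a solution of \eqref{error}. Passing to subsequences, we may assume that $\I$ is fixed, that the profile converges to some $\tau\in[0,1]^k$, and that this probability is $\doteq\rho^{-e}$. Our task is to show that $e\geq d^*(r)$. From now on $u=|\I|$, and $J,A,V$ refer to the limit $\tau$. We also write
$$
t=un_t-J\geq0,\qquad C=m-J.
$$

\begin{lemma}\label{bounds}
We have $t(k-J)\leq ukr$, and the following hold.
\begin{enumerate}[(a)]
\item $e\geq d^*_{un_t,n_r}(t)$ and $e\geq d^*_{m,n_r}(C)$.
\item If $J<kq$, then $e\geq J\big(n_r-Br-r\max\{0,1-B/u\}\big)$.
\item If $J\geq kq$, then $e\geq\delta_{m,n_r}(C)+k(C-R)-\lambda$, where
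$$
\lambda=\max\Big\{0,\ \max_{B<w\leq U}\Big[\Big(\frac1B-\frac1w\Big)A-\frac wBV\Big]\Big\}.
$$
For $B=1$ we may take $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is \eqref{allowed}.

(a) Restrict $H$ and $X$ to the users in $\I$. Put $S_1=I+\rho H^\dagger H$ and $S_2=I+\kappa^2XX^\dagger$. Under \eqref{error},
$$
\operatorname{Tr}(S_1S_2)=un_t+\rho\|H\|^2+\kappa^2\|X\|^2+\rho\kappa^2\|HX\|^2\dle\rho .
$$
By the AM--GM inequality, $\det S_1\det S_2\dle\rho^{un_t}$. As $\det S_2\doteq\rho^J$, we get $\det S_1\dle\rho^t$, and \eqref{outage} applies. The same argument with all $U$ users gives the second bound.

By unitary invariance of $H$, a fixed $X$ in the class satisfies \eqref{error} with probability $\dle\rho^{-n_rJ}$. Hence
\begin{equation}\label{union}
\text{if the class has $\dle\rho^{z}$ elements, then $e\geq n_rJ-z$.}
\end{equation}

(b) Raise the profile to $\tau_j'=1-\theta(1-\tau_j)$, where $\theta=Br/(k-J)<1$. The new profile has $J'=kq$ and $V'=0$. By \eqref{Abound}, $A'=\theta A\leq BrJ$. Apply Theorem \ref{count} with $a_j^2=\rho^{\tau_j'-q+o(1)}$. It allows $z=BrJ(1+\max\{0,1/B-1/u\})$ in \eqref{union}.

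(c) Theorem \ref{count} for all $U$ users allows $z=A+UV+\lambda$. Thus
$$
e\geq n_rJ+\delta_{0,k}(J)-m(J-kq)-\lambda .
$$
This equals the stated bound. Indeed, $mq=m-R$, so the two expressions agree at integers $J$ and are linear in between.
\end{proof}

Two cases can be disposed of at once. If $u=1$, the NVD property gives $J\geq n_tq$. So $t\leq r$, and (a) gives $e\geq d^*(r)$. If $C\leq R$, then (a) again gives $e\geq d^*(r)$. \emph{In the next two proofs we therefore assume $u\geq2$ and $C>R$.}

\subsection{Many receive antennas}

\begin{thm}\label{antennas}
The code $\mathcal C_{U,n_t,B}$ is optimal at every $r$ if $n_r\geq(U+1)n_t-1$ and $B=1$. The same holds if $5n_t\leq n_r\leq(U+1)n_t$, $U\geq10$ and $B=U-3$.
\end{thm}

\begin{proof}
Let $B=1$. The singular values of $X$ dominate those of any one block, so NVD gives $J\geq n_tq=kq$. Lemma \ref{bounds}(c) can be rewritten as
$$
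e\geq\delta_{n_t,n_r}(n_t-J)-m\big(r-(n_t-J)\big).
$$
Here $0\leq n_t-J\leq r$. On $[0,n_t]$ the function $\delta_{n_t,n_r}$ decreases at rate at least $n_r-n_t+1\geq m$. Hence $e\geq d^*_{n_t,n_r}(r)$.

Now let $B=U-3\geq7$. By convexity, $d^*(r)\leq d^*_{n_t,n_r}(r)\leq n_rn_tq$.

\emph{Case 1: $J<kq$.} Write $J=xn_tq$, so that $x<B$. The inequality $t(k-J)\leq ukr$ is equivalent to each of
$$
un_t(kq-J)\leq J(k-J),\qquad t(kq-J)\leq BrJ .
$$
These give
$$
x\geq\frac{uB}{u+B}\geq\frac{2B}{B+2},\qquad t\leq\frac{xBr}{B-x}.
$$

Suppose that $x\leq B/2$. Then $t\leq Br<n_r$. By (a) and $r\leq n_r/U$,
$$
e\geq J(n_r-t)\geq n_rn_tq\,f(x),\qquad f(x)=x-\frac{Bx^2}{U(B-x)}.
$$
The function $f$ is concave, and at the two ends of the range
$$
f\Big(\frac{2B}{B+2}\Big)=\frac{2B}{B+2}\Big(1-\frac2U\Big)>1,\qquad f\Big(\frac B2\Big)=\frac{3B}{2U}>1 .
$$

Suppose that $x>B/2$ and $u\leq B$. Then (b) gives $e\geq n_rn_tq\cdot3x/U\geq n_rn_tq$.

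Suppose finally that $u>B$. Then $x\geq B(B+1)/(2B+1)$, and (b) gives
$$
e\geq n_rn_tq\cdot\frac{B(B+1)}{2B+1}\cdot\frac3U\Big(1-\frac1U\Big).
$$
The factor after $n_rn_tq$ equals $1.008$ at $U=10$ and increases with $U$. So $e\geq d^*(r)$ throughout Case 1.

\emph{Case 2: $J\geq kq$.} We have $A\leq kJ$, $n_tJ=V+Bn_t^2q$ and $V\geq0$. Hence, for $B<w\leq U$,
$$
\Big(\frac1B-\frac1w\Big)A-\frac wBV\leq(w-B)n_t^2q+\Big(1-\frac Bw-\frac wB\Big)V\leq3n_t^2q-V=n_t(C-R).
$$
Thus $\lambda\leq n_t(C-R)$. With $k'=k-n_t=m-4n_t$, Lemma \ref{bounds}(c) gives
$$
e\geq\delta_{m,n_r}(C)+k'(C-R).
$$
As a function of $C$, the right side is convex and has a minimum at $C_0=(n_r+4n_t)/2$. If $R\geq C_0$, then $C>R$ gives $e\geq\delta_{m,n_r}(R)\geq d^*(r)$.

If $R<C_0$, put $r_0=C_0/U$. Our assumptions give $n_r(U-1)\geq4n_t(U+1)$, that is, $r_0\leq n_r/(U+1)$. Hence $C_0\leq\min\{m,n_r\}$ and $\delta_{m,n_r}(C_0)\geq d^*(r_0)=d^*_{n_t,n_r}(r_0)$. Therefore
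$$
e\geq d^*_{n_t,n_r}(r_0)+k'U(r_0-r)\geq d^*_{n_t,n_r}(r),
$$
because $k'U\geq6m\geq n_t+n_r$ exceeds the absolute value of every slope of $d^*_{n_t,n_r}$.
\end{proof}

\subsection{Many users}

In this subsection $n_t$ and $n_r$ are fixed, $B=U-1$, and $U$ is large in terms of $n_t$ and $n_r$. Note that $r\leq n_r/U$ and $kr\leq n_tn_r$. Put
$$
w=\lceil2n_r/n_t\rceil+2 .
$$
Lemma \ref{bounds} falls just short when about half of the users are in error. We fill this gap by applying Theorem \ref{nvd} to several difference matrices at once.

\begin{lemma}\label{completion}
Let $u\leq0.6U$, and let $P\subset\I$ have $w$ elements. Let $\mathcal X_P$ be the set of difference matrices $X$ with support $\I$ and the following property. For every $i\in P$ there is a row vector $h=(h_j)_{j\in\I}$, with $h_j\in\C^{n_t}$, such that
$$
\|h_i\|^2\geq\rho^{-1/2}/n_r,\qquad \kappa\|hX\|\leq2\log\rho .
$$
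Then $|\mathcal X_P|\dle\rho^{(u-w)kr+4n_tn_rwr}$.
\end{lemma}

\begin{proof}
Let $P'\subset P$ be nonempty, and fix the blocks of the users in $\I\setminus P'$. Among the matrices in $\mathcal X_P$ with these blocks, choose a maximal family $X^{(1)},\dots,X^{(\mu)}$ such that for each $i\in P'$ the blocks $X_i^{(1)},\dots,X_i^{(\mu)}$ are $D_0$-independent.

We claim that $\mu\leq4n_r$ for large $\rho$. Otherwise keep exactly $\mu=4n_r+1$ members. Let $Z$ be the stack of the fixed blocks and of all the $X_i^{(a)}$ with $i\in P'$. It is an independent stack of $\ell\leq u+4n_rw\leq2B/3$ points.

Pick $i\in P'$. Extend by zeros the vector $h$ belonging to $i$ and $X^{(a)}$, for each $a$. This gives $\mu$ row vectors that nearly annihilate $Z$. The $a$th of them has norm $\gg\rho^{-1/4}$ on the block $X_i^{(a)}$, where the others vanish. Hence $\kappa\|yZ\|\dle\rho^{1/4}\|y\|$ on their $\mu$-dimensional span. The profile of $Z$ therefore has sum at most $\ell n_t-\mu/2+o(1)$, and \eqref{allowed} gives
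$$
\frac\mu2(B-\ell)n_t\leq\ell n_tn_r+o(1).
$$
So $\mu\leq4n_r+o(1)$, a contradiction.

By maximality, every matrix in $\mathcal X_P$ with the fixed blocks has, for some $i\in P'$, its block $X_i$ in the $D_0$-span of the $X_i^{(a)}$. This span has real dimension at most $8n_t^2n_r$. It therefore contains $\dle\rho^{4n_tn_rr}$ points of $\La_i(2N)$.

Now start with $P'=P$. There are $\dle\rho^{(u-w)kr}$ choices for the fixed blocks. Choose $i$ and $X_i$ as above, remove $i$ from $P'$, and repeat until $P'$ is empty.
\end{proof}

\begin{thm}\label{users}
There is a $U_0=U_0(n_t,n_r)$ such that the following holds for $U\geq U_0$. The code $\mathcal C_{U,n_t,U-1}$ is optimal at every $r$ if $n_r>n_t$, and at every $r\leq n_r/(U+2)$ if $n_r\leq n_t$.
\end{thm}

\begin{proof}
Put $y=U(n_r-R)$. By convexity, $d^*(r)\leq n_t\min\{n_r,y\}$.

\emph{Case 1: $J<kq$ and $u\leq0.6U$.} From $t(k-J)\leq un_tn_r$ and $J\leq un_t$ we get
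$$
t\leq un_r/(B-u)\leq2n_r .
$$
If $u<w+2$, then $t\leq1/3$ for large $U$, and Lemma \ref{bounds}(a) gives $e\geq(2n_t-t)(n_r-t)\geq n_tn_r$.

Let $u\geq w+2$. The probability that three users have $\|H_i\|^2<\rho^{-1/2}$ is $\dle\rho^{-3n_tn_r/2}$, so this event can be discarded. There is then a set $P\subset\I$ of $w$ users with $\|H_i\|^2\geq\rho^{-1/2}$. Taking rows of $H$ as the vectors $h$, we see that every solution of \eqref{error} in our class lies in $\mathcal X_P$.

The sets $\mathcal X_P$ do not depend on $H$, and their number is bounded. By Lemma \ref{completion} and the argument for \eqref{union}, the remaining event has exponent at least
$$
n_r(un_t-2n_r)-(u-w)n_tn_r-4n_tn_rwr\geq2n_tn_r-4n_tn_rwr\geq n_tn_r .
$$

\emph{Case 2: $J<kq$ and $u>0.6U$.} From $(un_t-J)(k-J)\leq Un_tn_r$ we get
$$
J\geq\min\{un_t,k\}-\sqrt{Un_tn_r}\geq0.55\,Un_t .
$$
Also
$$
U(n_r-Br-r/U)=y+R(1-1/U)\geq(y+n_r)(1-1/U).
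$$
So Lemma \ref{bounds}(b) gives $e\geq1.1(1-1/U)\,n_t\min\{n_r,y\}\geq d^*(r)$.

\emph{Case 3: $J\geq kq$.} As $k=m-n_t$, Lemma \ref{bounds}(c) reads
\begin{equation}\label{fat}
e\geq\delta_{n_t,n_r}(C)+k(n_r-R)-\lambda .
\end{equation}
Here $C\geq n_t$ and $A\leq k(k-J)\leq kBr\leq kn_r$. Consequently
$$
\lambda\leq\max\{0,\ n_tn_r/U-V\},\qquad V=n_t(n_t-r+R-C)\geq0 .
$$

If $n_r\leq n_t$, then $\delta_{n_t,n_r}(C)\geq0$. For $r\leq n_r/(U+2)$ we obtain
$$
e\geq\frac{2(U-1)}{U+2}\,n_tn_r-\frac{n_tn_r}U\geq n_tn_r .
$$

Let $n_r>n_t$. If $R\leq n_r-1/4$, then \eqref{fat} gives $e\geq k/4-n_r^2-n_tn_r/U\geq n_tn_r$.

Suppose that $R>n_r-1/4$. The function $\delta_{n_t,n_r}$ is nondecreasing on $[n_r-1,\infty)$ and has slope at least $2$ beyond $n_r$. Moreover,
$$
\delta_{n_t,n_r}(R)+k(n_r-R)=\delta_{m,n_r}(R)\geq d^*(r).
$$
As $C>R$, this finishes the proof when $\lambda=0$. If $\lambda>0$, then $V<n_tn_r/U$, and so
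$$
C>R+n_t-2n_r/U\geq n_r+1/2 .
$$
Hence $\delta_{n_t,n_r}(C)-\delta_{n_t,n_r}(R)\geq1\geq\lambda$, and again $e\geq d^*(r)$.
\end{proof}

\subsection{A 2-user code}

For two single-antenna users the counting can be done with the divisor function. This also covers $n_r=1$ and unequal rates. Let user $i$ have multiplexing gain $r_i\leq1$ and amplitude $\kappa_i$, where $\kappa_i^2\doteq\rho^{q_i}$ and $q_i=1-r_i$. By \cite{TVZ}, the optimal DMT is
$$
\min\{n_rq_1,\ n_rq_2,\ d^*_{2,n_r}(r_1+r_2)\}.
$$

\begin{thm}\label{twouser}
The code $\mathcal C_{2,1,2}$, and in particular the Badr--Belfiore code, achieves this DMT for all $n_r$, $r_1$ and $r_2$.
\end{thm}

\begin{proof}
Define the profile from $\operatorname{diag}(\kappa_1,\kappa_2)X$ in place of $\kappa X$. The reduction to classes, Lemma \ref{bounds}(a) and \eqref{union} remain valid. They settle the classes with $u=1$ and those with $J\geq q_1+q_2$.

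In the remaining classes the users' elements $x_1,x_2\in\OO_F$ are nonzero. As in \cite{LVLHV}, write
$$
\Delta=\det X=\gamma_2z-\gamma_1\sigma z,\qquad z=x_1\sigma(x_2).
$$
Since $\gamma_1^2\neq\gamma_2^2$, the element $\Delta$ is nonzero and determines $z$. Both $|x_i|^2$ and $|\sigma x_i|^2$ are $\dle\rho^{\tau_1-q_i}$. Therefore
$$
|\Delta|^2\dle\rho^{\tau_1+\tau_2-q_1-q_2},\qquad|\sigma\Delta|^2\dle\rho^{2\tau_1-q_1-q_2}.
$$

A fixed fractional ideal of $F$ has $O(a^2b^2)$ nonzero elements with $|\Delta|\leq a$ and $|\sigma\Delta|\leq b$. This is because norms of nonzero elements are bounded below, so a box of sufficiently small volume contains at most one element. Given $z$, the divisor bound leaves $\rho^{o(1)}$ choices for the ideal $(x_1)$. Each such ideal has $O(\log\rho)$ generators of the allowed size, as $F$ has unit rank one.

So the class has $\dle\rho^{3\tau_1+\tau_2-2q_1-2q_2}$ elements, and
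$$
e\geq2(q_1+q_2)+(n_r-3)\tau_1+(n_r-1)\tau_2 .
$$
For $n_r=1$, use $\tau_1\leq1$ to get $e\geq2(1-r_1-r_2)$. For $n_r=2$, use $\tau_1\leq J<q_1+q_2$ to get $e\geq q_1+q_2\geq2\min q_i$. For $n_r\geq3$, use $\tau_1\geq\max q_i$ to get $e\geq n_r\min q_i$.
\end{proof}

\section{Appendix}

\begin{IEEEproof}[Proof of Theorem \ref{count}]
Let $Q$ be a Haar distributed unitary $k\times k$ matrix, and put $G=Q\operatorname{diag}(a_1^{-1},\dots,a_k^{-1})$. Then $|\det G|^{-2n_t}=\V$. Let $\nu_i$ be the number of $v\in\La_i$ with $\|vG\|\leq k$.

\emph{Step 1: a random ellipsoid.} Let $X$ be one of the stacks to be counted. We claim that $\|XG\|\leq k$ with probability $\gg\A^{-1}$. By invariance we may assume that $X$ is diagonal. It then suffices that $|Q_{ij}|\leq\epsilon_{ij}$ for $i\neq j$, where $\epsilon_{ij}=\min\{a_i/a_j,a_j/a_i\}$.

Since $\epsilon_{il}\epsilon_{lj}\leq\epsilon_{ij}$, this holds for $Q=e^S$ whenever $S$ is skew-Hermitian with $|S_{ij}|\leq c\,\epsilon_{ij}$, for a small constant $c$. These $Q$ have measure $\gg\prod_{i<j}\epsilon_{ij}^2=\A^{-1}$. Summing over $X$, the number of stacks is
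\begin{equation}\label{step1}
\ll\A\ \E\prod_i\nu_i .
\end{equation}

\emph{Step 2: the points of one lattice.} Choose $v_1,\dots,v_B\in\La_i$ so that each $v_b$ minimizes $\|vG\|$ outside the $D_0$-span of its predecessors. That span has real dimension $2n_t^2(b-1)$. So the successive minima $\lambda_j$ of $\La_iG$ satisfy $\lambda_j\geq\|v_bG\|$ for $j>2n_t^2(b-1)$. A ball of bounded radius contains $\ll\prod_j\max\{1,\lambda_j^{-1}\}$ lattice points \cite{Henk}.

Let $l_i$ be the number of $b$ with $\|v_bG\|\leq1$, and let $Y_i$ be the stack of these $v_b$. Write $h_G(Y)=\det(YGG^\dagger Y^\dagger)^{1/2}$, with value $1$ for the empty stack. Hadamard's inequality gives $h_G(Y_i)\leq\prod_{b\leq l_i}\|v_bG\|^{n_t}$. Therefore
\begin{equation}\label{step2}
\nu_i\ll h_G(Y_i)^{-2n_t}=(\Theta_i\V^{l_i})^{1/B},\qquad\text{where }\ \Theta_i=h_G(Y_i)^{-2k}\V^{-l_i}.
\end{equation}

The $\Lambda_0$-span of the blocks of an independent stack $Y$ from $\La_i$ is a sublattice of covolume $\asymp h_I(Y)^{2n_t}$ in its real span. If $l_i=B$, it follows that $h_G(Y_i)=h_I(Y_i)|\det G|\gg|\det G|$, and so $\nu_i\ll\V$. If $l_i=0$, then $\nu_i\ll1\leq\V$. Together with \eqref{step1}, this proves the theorem for $B=1$.

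\emph{Step 3: $\E\,\Theta_i\ll(\log T)^B$.} Let $S$ be a $D_0$-subspace of dimension $l\geq1$, spanned by the blocks of an independent stack $Y$ from $\La_i$. The ratio $j_G(S)=h_G(Y)/h_I(Y)$ depends only on the row space of $Y$, hence only on $S$. The formula of Furstenberg and Tzkoni \cite{FT} gives
\begin{equation}\label{ft}
\E\,j_G(S)^{-2k}=|\det G|^{-2ln_t}=\V^l .
\end{equation}
To verify it, write a full rank $ln_t\times k$ matrix as $Y=gO$, where $O$ has orthonormal rows. Lebesgue measure is then proportional to $|\det g|^{2k}\,dg\,dO$, with $dg$ and $dO$ invariant measures. For fixed $G$, computing $\int e^{-\|YG\|^2}dY$ both directly and in these coordinates gives \eqref{ft}.

Apply the greedy choice of Step 2 to $S\cap\La_i$, with the Euclidean norm. It gives a $D_0$-basis $v_1',\dots,v_l'$ of $S$, and we put $\mathrm{ht}(S)=\prod_b\|v_b'\|^{n_t}$. Minkowski's second theorem gives $\mathrm{ht}(S)\ll h_I(Y)$.

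The blocks of $Y_i$ have norm at most $a_1\leq T$, so the same holds for the greedy basis of their span. Hence
$$
\Theta_i\ll1+\sum_{l=1}^B\V^{-l}\sum_S\mathrm{ht}(S)^{-2k}j_G(S)^{-2k},
$$
where $S$ runs over the subspaces of dimension $l$ whose greedy basis vectors have norm at most $T$. Since $\La_i$ has rank $2n_tk$,
$$
\sum_S\mathrm{ht}(S)^{-2k}\leq\Big(\sum_{v\in\La_i,\ 0<\|v\|\leq T}\|v\|^{-2n_tk}\Big)^l\ll(\log T)^l .
$$
Now take expectations and use \eqref{ft}.

\emph{Step 4: the $\Theta_i$ cannot all be large.} Let $\mathcal T$ be the set of users with $l_i<B$. Put $w=|\mathcal T|$ and $\Pi=\prod_{i\in\mathcal T}\Theta_i$. We claim that $\Pi\ll\A$. This is trivial if $l_i=0$ for all $i\in\mathcal T$.

Otherwise let $Z$ be the stack of the $Y_i$ for $i\in\mathcal T$. It is independent. Choose an admissible $g$ whose block $g_i$ makes the rows of $g_iY_iG$ orthonormal, so that $|\det g_i|=h_G(Y_i)^{-1}$. The matrix $gZG$ has bounded norm, hence $s_j(gZ)\ll s_j(G^{-1})=a_j$. Corollary \ref{gv} gives
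$$
\prod_{i\in\mathcal T}h_G(Y_i)^{-2k}\ll\A\,\V^{\sum_{i\in\mathcal T}l_i},
$$
which is the claim.

\emph{Step 5: combining the bounds.} By \eqref{step2} and $\V\geq1$, we have $\nu_i\ll\V(\Theta_i/\V)^{1/B}$ for $i\in\mathcal T$. For the other users $\nu_i\ll\V$. Thus
$$
\prod_i\nu_i\ll\V^{u-w/B}\,\Pi^{1/B}.
$$
If $w\leq B$, then $\Pi^{1/B}\leq1+\sum_i\Theta_i$. If $w>B$, Step 4 gives
$$
\Pi^{1/B}\ll\A^{1/B-1/w}\,\Pi^{1/w}\leq\A^{1/B-1/w}\sum_i\Theta_i .
$$
Take expectations, and apply Step 3 and \eqref{step1}.
\end{IEEEproof}

\section{Conclusion}

The decay of determinants does not prevent fixed algebraic lattices from achieving the optimal DMT of the MIMO MAC. What matters is which patterns of singular values occur, and how often. The proof used three tools.
\begin{itemize}
\item A twisted Moore determinant, whose conjugates control all the singular values (Theorem \ref{nvd}).
\item A moment bound for lattice points in a random ellipsoid, combined with the fact that few users can have an excess of points at the same time (Theorem \ref{count}).
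\item The singular value inequality applied to several difference matrices at once (Lemma \ref{completion}).
\end{itemize}
The main remaining problems are unequal rates for more than two users, and the highest multiplexing gains when $n_r\leq n_t$. Theorem \ref{twouser} settles the smallest case of the latter.

\end{document}
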